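\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\br}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[Existence of conformal measures]{Existence of conformal measures along the walls of the Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, Quint constructed a conformal measure on the Furstenberg boundary for each linear form $\psi$ which is tangent, in the interior of the Weyl chamber, to the growth indicator of a Zariski dense discrete subgroup. We treat the forms which are tangent on a wall. For any discrete subgroup, we prove that a conformal measure exists if $\psi(\alpha^\vee)\le \rho(\alpha^\vee)$ for each simple root $\alpha$ vanishing on the tangent direction, where $\rho$ is the half sum of the positive roots. We also prove that this bound is optimal. In every simple group of higher rank which is not of type $A_2$, existence fails immediately above it for some Zariski dense Anosov subgroups.
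\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga$ be a non-elementary discrete group of isometries of a rank one symmetric space $X$, with critical exponent $\delta$. Patterson \cite{Pa} and Sullivan \cite{Su} constructed a $\Ga$-conformal measure of dimension $\delta$ on $\partial X$, and their construction needs no further assumption on $\Ga$. In higher rank, the existence of such measures has been known only under additional hypotheses.

Let $G$ be a connected semisimple real algebraic group with Iwasawa decomposition $G=KAN$. Let $P\supset AN$ be the minimal parabolic subgroup and $\F=G/P$. We write $\fa^+\subset\fa=\log A$ for the closed positive Weyl chamber, $\Pi$ for the set of simple roots, and $\alpha^\vee\in\fa$ for the coroot of $\alpha$. The half sum of the positive roots, counted with multiplicity, is denoted by $\rho$. Let $\mu:G\to\fa^+$ be the Cartan projection and $\sigma:G\times\F\to\fa$ the Iwasawa cocycle. For a discrete subgroup $\Ga<G$ and $\psi\in\fa^*$, a probability measure $\nu$ on $\F$ is \emph{$(\Ga,\psi)$-conformal} if
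\begin{equation}\label{conf}
\nu(\ga E)=\int_E e^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi)
\end{equation}
for all $\ga\in\Ga$ and all Borel sets $E\subset\F$.

Let $\psi_\Ga$ be the growth indicator of $\Ga$ (see \eqref{gi}). A form $\psi$ is \emph{tangent} to $\psi_\Ga$ at a unit vector $u\in\fa^+$ if $\psi\ge\psi_\Ga$ on $\fa^+$ and $\psi(u)=\psi_\Ga(u)$. Tangent forms play the role of $\delta$. Indeed, if $\varphi\in\fa^*$ and the series $\sum_{\ga}e^{-s\varphi(\mu(\ga))}$ has critical exponent $0<\delta_\varphi<\infty$, then $\delta_\varphi\varphi$ is tangent to $\psi_\Ga$ (cf.\ \cite{Q1}).

\begin{thm}[Quint {\cite[Thm.~8.4]{Q2}}]\label{quint}
If $\Ga$ is Zariski dense and $\psi$ is tangent to $\psi_\Ga$ at some $u\in\inte\fa^+$, then there is a $(\Ga,\psi)$-conformal measure supported on the limit set.
\end{thm}

This leaves out the forms which are tangent only on the walls of $\fa^+$. They cannot all be included: for a cocompact lattice of higher rank, $2\rho+t\alpha$ is tangent for all $\alpha\in\Pi$ and $t\ge 0$, but it has a conformal measure only for $t=0$. In infinite covolume, the problem has been open even for subgroups which are Anosov with respect to a non-minimal parabolic subgroup. Kim and Zimmer discuss this gap in \cite[\S1.2, \S1.4]{KZ1} and \cite[\S1]{KZ2}.

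One way around it is to change the boundary. For $\theta\subset\Pi$ and forms vanishing on the coroots outside $\theta$, measures on the partial flag variety $\F_\theta=G/P_\theta$ are constructed in \cite{Q2}, \cite{CZZ} and \cite{KOW}. For general forms, measures on a horofunction boundary larger than $\F$ are constructed in \cite{KZ2}. On $\F$ itself, Kim and Zimmer \cite{KZ1} proved existence and uniqueness for Zariski dense $\theta$-transverse groups, assuming that $\psi(\alpha^\vee)=0$ for all $\alpha\notin\theta$ and that the $\psi$-Poincar\'e series diverges.

In this paper, we give an existence criterion for all discrete subgroups, and show that the bound in it is sharp. We call $\Ga$ \emph{$\alpha$-regular} if $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$.

\begin{thm}\label{main}
Let $\Ga<G$ be a discrete subgroup and let $\psi$ be tangent to $\psi_\Ga$ at $u$. Suppose that each $\alpha\in\Pi$ satisfies at least one of the following:
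\begin{enumerate}
\item $\alpha(u)>0$;
\item $\Ga$ is $\alpha$-regular;
\item $\psi(\alpha^\vee)\le\rho(\alpha^\vee)$.
\end{enumerate}
Then there is a $(\Ga,\psi)$-conformal measure on $\F$. It can be chosen so that its image in $\F_\theta$ is supported on the limit set $\La_\theta$, where $\theta$ is the set of roots satisfying (1) or (2).
\end{thm}

Theorem \ref{quint} is the case where (1) holds for all roots. Using only (2) and (3), one does not need to know where $u$ lies:

\begin{cor}\label{cor}
Let $\Ga$ be $\alpha$-regular for all $\alpha\in\theta$, for instance $\theta$-transverse. Let $\varphi\in\fa^*$ with $0<\delta_\varphi<\infty$. If $\delta_\varphi\varphi(\alpha^\vee)\le\rho(\alpha^\vee)$ for all $\alpha\in\Pi-\theta$, then there is a $(\Ga,\delta_\varphi\varphi)$-conformal measure on $\F$.
\end{cor}

A finitely generated subgroup $\Ga<G$ is \emph{$P_\theta$-Anosov} if $\alpha(\mu(\ga))$ grows at least linearly in the word length of $\ga$ for each $\alpha\in\theta$ (\cite{KLP}, \cite{BPS}). We call it \emph{Anosov} if this holds for some $\theta\ne\emptyset$. Our second theorem shows that the constant in (3) cannot be increased for any single root, even among Anosov subgroups.

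\begin{thm}\label{sharp}
Let $G$ be simple of real rank at least $2$, with restricted root system not of type $A_2$. For any $\alpha\in\Pi$ and $c>\rho(\alpha^\vee)$, there are a Zariski dense free Anosov subgroup $\Ga<G$ and a form $\psi$ tangent to $\psi_\Ga$ such that:
\begin{enumerate}
\item $\psi>0$ on $\fa^+-\{0\}$ and $\delta_\psi=1$;
\item $\psi(\alpha^\vee)=c$, and $\psi(\beta^\vee)\le\rho(\beta^\vee)$ for all $\beta\in\Pi-\{\alpha\}$;
\item there is no $(\Ga,\psi)$-conformal measure on $\F$.
\end{enumerate}
\end{thm}

The groups we construct are all the Zariski dense members of an open set of representations of a free group. Type $A_2$ has to be excluded. There the opposition involution exchanges the two simple roots, so an Anosov subgroup is regular for both, and Theorem \ref{main} applies to all of its tangent forms.

The proof of Theorem \ref{main} is a variant of Patterson's construction, with weights concentrated near the direction $u$ as in \cite{Q2} and \cite{Li}. In place of Dirac masses on an orbit, we add up translates of pieces of the Lebesgue measure of $\F$. Under (3), Harish-Chandra's estimate shows that the piece attached to $\ga$ has mass $e^{-\psi(\mu(\ga))}$ up to a polynomial factor. The same estimate extends a theorem of Edwards and Oh on non-tangent forms (Theorem \ref{above}). Theorem \ref{sharp} comes from the fact that, among the positive spherical functions of a Levi subgroup, the one with exponent $\rho$ is the smallest. Raising $\psi(\alpha^\vee)$ beyond $\rho(\alpha^\vee)$ makes the Poincar\'e series smaller, but it makes the right hand side of \eqref{conf} larger on average.

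The excluded case suggests a question.

\medskip
\noindent{\bf Open problem:} Does every tangent form of a Zariski dense discrete subgroup of $\SL_3(\br)$ of infinite covolume admit a conformal measure on $\F$?

\section{The Cartan projection and the Iwasawa cocycle}

Fix a Weyl group invariant inner product on $\fa$. Let $m$ be the $K$-invariant probability measure on $\F$. The maps $\mu$ and $\sigma$ are defined by
$$g\in K\exp(\mu(g))K\quad\text{and}\quad gk\in K\exp(\sigma(g,kP))N\qquad (k\in K).$$
They satisfy $\sigma(hg,\xi)=\sigma(h,g\xi)+\sigma(g,\xi)$, as well as
\begin{equation}\label{lip}
\|\sigma(h,\xi)\|\le\|\mu(h)\|\quad\text{and}\quad\|\mu(hg)-\mu(g)\|\le\|\mu(h)\|.
\end{equation}
Let $(\omega_\alpha)$ be the basis of $\fa^*$ dual to the simple coroots, so that $v=\sum_{\alpha\in\Pi}\omega_\alpha(v)\alpha^\vee$ for $v\in\fa$. We write $a\ll b$ if $a\le Cb$ for a constant $C$.

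\subsection*{The growth indicator}
The function $\psi_\Ga:\fa^+\to\br\cup\{-\infty\}$ of \cite{Q1} is homogeneous of degree one, and on unit vectors it is given by
\begin{equation}\label{gi}
\psi_\Ga(u)=\inf_{\mathcal C}\tau_{\mathcal C}.
\end{equation}
Here $\mathcal C$ runs over the open cones of $\fa$ containing $u$, and $\tau_{\mathcal C}$ is the abscissa of convergence of $\sum_{\mu(\ga)\in\mathcal C}e^{-t\|\mu(\ga)\|}$. This function is upper semicontinuous. Covering $\fa^+-\{0\}$ by finitely many narrow cones, we see that for $\psi\in\fa^*$,
\begin{equation}\label{dom}
\psi\ge\psi_\Ga\quad\Longleftrightarrow\quad\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))-\eta\|\mu(\ga)\|}<\infty\ \text{ for all }\eta>0.
\end{equation}

\subsection*{Parabolic subgroups}
For $\theta\subset\Pi$, let $P_\theta=L_\theta N_\theta\supset P$ be the parabolic subgroup whose Levi subgroup $L_\theta$ has simple roots $\Pi-\theta$. Let $N_\theta^-$ be the opposite unipotent radical, $K_\theta=K\cap L_\theta$, and $p:\F\to\F_\theta$ the projection. Set
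$$Y=P_\theta/P\subset\F\quad\text{and}\quad\Omega=N_\theta^-Y.$$
The identity component of $K_\theta$ acts transitively on $Y$. The set $\Omega$ is Zariski open and dense in $\F$, and $(n,y)\mapsto ny$ is a homeomorphism $N_\theta^-\times Y\to\Omega$.

Put $\gap(g)=\min_{\alpha\in\theta}\alpha(\mu(g))$. The limit set $\La_\theta$ consists of all limits of $k_nP_\theta$, where $k_n\in K$, $\ga_n\in\Ga\cap k_n\exp(\fa^+)K$ and $\gap(\ga_n)\to\infty$. We allow $\theta=\emptyset$, in which case $Y=\Omega=\F$ and $\gap\equiv\infty$.

\subsection*{Tits representations}
We use the following facts from \cite{Ti} and \cite[\S6.8--6.9]{BQ}. For each $\alpha\in\Pi$, there are an irreducible representation $R_\alpha$ of $G$ with a $K$-invariant inner product, a unit vector $v_\alpha$ and a number $n_\alpha>0$ such that
\begin{itemize}
\item the stabilizer of the line $\br v_\alpha$ is $P_{\{\alpha\}}$, and $A$ acts by symmetric operators;
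\item $\|R_\alpha(g)\|=e^{n_\alpha\omega_\alpha(\mu(g))}$ and $\|R_\alpha(gk)v_\alpha\|=e^{n_\alpha\omega_\alpha(\sigma(g,kP))}$ for $k\in K$;
\item the second singular value of $R_\alpha(g)$ is $e^{-\alpha(\mu(g))}\|R_\alpha(g)\|$.
\end{itemize}
For $\xi=kP$ with $k\in K$, set $c_\alpha(\xi)=|\langle R_\alpha(k)v_\alpha,v_\alpha\rangle|$. This function is continuous, and positive $m$-almost everywhere. We have $\Omega=\{c_\alpha>0\text{ for all }\alpha\in\theta\}$, and $c_\alpha=1$ on $Y$ for $\alpha\in\theta$.

The difference between $\mu$ and $\sigma$ is measured by
$$q_\alpha(g,\xi):=\frac{\|R_\alpha(gk)v_\alpha\|}{\|R_\alpha(g)\|}=e^{-n_\alpha\omega_\alpha(\mu(g)-\sigma(g,\xi))}\in(0,1].$$
If $g=l_1\exp(\mu(g))l_2$ with $l_1,l_2\in K$, then
\begin{equation}\label{rankone}
\frac{R_\alpha(g)}{\|R_\alpha(g)\|}=\langle R_\alpha(l_2)\,\cdot\,,v_\alpha\rangle R_\alpha(l_1)v_\alpha+E,\qquad\|E\|\le e^{-\alpha(\mu(g))},
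\end{equation}
and the image of $E$ is orthogonal to $R_\alpha(l_1)v_\alpha$. Therefore
\begin{equation}\label{qc}
c_\alpha(l_2\xi)\le q_\alpha(g,\xi)\le c_\alpha(l_2\xi)+e^{-\alpha(\mu(g))}.
\end{equation}

\begin{lem}\label{slow}
For each $h\in G$, there is $C_h>0$ such that for all $g\in G$, $\xi\in\F$ and $\alpha\in\Pi$,
$$|q_\alpha(hg,\xi)-q_\alpha(g,\xi)|\le C_he^{-\alpha(\mu(g))}.$$
\end{lem}

\begin{proof}
Let $t=e^{-\alpha(\mu(g))}$ and $b=\|R_\alpha(hl_1)v_\alpha\|$. By \eqref{rankone},
$$\frac{\|R_\alpha(hgk)v_\alpha\|}{\|R_\alpha(g)\|}=b\,c_\alpha(l_2\xi)+O_h(t)\quad\text{and}\quad\frac{\|R_\alpha(hg)\|}{\|R_\alpha(g)\|}=b+O_h(t).$$
The second ratio is at least $\|R_\alpha(h^{-1})\|^{-1}$. Dividing, we get $q_\alpha(hg,\xi)=c_\alpha(l_2\xi)+O_h(t)$. The claim now follows from \eqref{qc}.
\end{proof}

\begin{lem}\label{generic}
For each Borel set $V\subset\F$ with $m(V)>0$, there is $R>0$ such that for all $g\in G$,
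$$m\{\xi\in V:\|\sigma(g,\xi)-\mu(g)\|\le R\}\ge m(V)/2.$$
\end{lem}

\begin{proof}
Choose $t>0$ with $m\{\min_{\alpha\in\Pi}c_\alpha<t\}\le m(V)/2$. By \eqref{qc} and the $K$-invariance of $m$, we have $q_\alpha(g,\cdot)\ge t$ for all $\alpha\in\Pi$ on at least half of $V$. On that set, each $\omega_\alpha(\mu(g)-\sigma(g,\xi))$ lies between $0$ and $n_\alpha^{-1}\log(1/t)$.
\end{proof}

\subsection*{Spherical functions}
Let $\rho_\theta$ be the half sum of the positive roots of $L_\theta$, counted with multiplicity. It is a non-negative combination of $\Pi-\theta$, and $\rho_\theta(\beta^\vee)=\rho(\beta^\vee)$ for $\beta\in\Pi-\theta$. For $\chi\in\fa^*$ and $\ell\in L_\theta$, set
$$\Phi_\chi(\ell)=\int_{K_\theta}e^{-\chi(\sigma(\ell,kP))}\,dk.$$

\begin{thm}[Harish-Chandra; see {\cite[Ch.~3--4]{GV}}]\label{hc}
\leavevmode
\begin{enumerate}
\item $\Phi_{\rho_\theta+\lambda}=\Phi_{\rho_\theta+w\lambda}$ for all $\lambda\in\fa^*$ and all $w$ in the Weyl group of $L_\theta$.
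\item The function $\Phi_{\rho_\theta}$ is invariant under inversion, and under the automorphisms of $L_\theta$ which preserve $K_\theta$.
\item There is $D>0$ such that $\Phi_{\rho_\theta}(\exp v)\ll(1+\|v\|)^De^{-\rho_\theta(v)}$ for $v\in\fa^+$.
\end{enumerate}
\end{thm}

For $\theta=\emptyset$, the last statement reads
\begin{equation}\label{xi}
\int_\F e^{-\rho(\sigma(g,\xi))}\,dm(\xi)\ll(1+\|\mu(g)\|)^De^{-\rho(\mu(g))}.
\end{equation}

\section{Construction of conformal measures}

Fix $\psi\in\fa^*$. The group $G$ acts on the finite signed measures on $\F$ by
$$\int f\,d(\pi(g)\tau)=\int f(g\xi)\,e^{-\psi(\sigma(g,\xi))}\,d\tau(\xi).$$
Each $\pi(g)$ is weak-$*$ continuous, and bounded for the total variation norm $\|\cdot\|$. A probability measure is $(\Ga,\psi)$-conformal exactly when it is fixed by $\pi(\Ga)$.

\subsection*{The mass of a translated piece of Lebesgue measure}
Given $\theta\subset\Pi$, let $q=\min_{\alpha\in\theta}q_\alpha$, with $q\equiv1$ if $\theta=\emptyset$. For $0<t<1$, define
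$$M_t(g)=\int_{\{\xi:\,q(g,\xi)\ge t\}}e^{-\psi(\sigma(g,\xi))}\,dm(\xi).$$

\begin{prop}\label{mass}
Suppose that $\psi(\alpha^\vee)\le\rho(\alpha^\vee)$ for all $\alpha\in\Pi-\theta$. Then, with implied constants independent of $g\in G$,
\begin{enumerate}
\item $e^{-\psi(\mu(g))}\ll M_t(g)\ll(1+\|\mu(g)\|)^De^{-\psi(\mu(g))}$ for each $0<t<1$;
\item $M_{1/4}(g)\ll M_{3/4}(g)$ whenever $\gap(g)\ge\log 8$.
\end{enumerate}
\end{prop}

\begin{proof}
As $M_t$ is $K$-bi-invariant, we may assume that $g=a\in\exp\fa^+$.

(1) The open set $\{c_\alpha>t\text{ for all }\alpha\in\Pi\}$ contains $eP$. On it, \eqref{qc} gives $q(a,\xi)\ge t$ and $\sigma(a,\xi)=\mu(a)+O(1)$. This proves the lower bound. For the upper bound, put $\lambda=\psi-\rho$ and write
$$-\psi(\sigma(a,\xi))=-\rho(\sigma(a,\xi))-\lambda(\mu(a))+\sum_{\alpha\in\Pi}\lambda(\alpha^\vee)\,\omega_\alpha(\mu(a)-\sigma(a,\xi)).$$
In the sum, the terms with $\alpha\notin\theta$ are non-positive by hypothesis. The terms with $\alpha\in\theta$ are bounded on $\{q(a,\cdot)\ge t\}$. Integrating and using \eqref{xi}, we obtain the upper bound.

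(2) We may assume $\theta\ne\emptyset$. By \eqref{qc},
$$\{q(a,\cdot)\ge\tfrac14\}\subset U:=\{\min_{\alpha\in\theta}c_\alpha\ge\tfrac18\},\qquad
\{q(a,\cdot)\ge\tfrac34\}\supset U':=\{\min_{\alpha\in\theta}c_\alpha>\tfrac34\}.$$
The set $U$ is a compact subset of $N_\theta^-Y$, and $U'$ is an open set containing $Y$. Hence $U$ is covered by finitely many translates $nU'$ with $n\in N_\theta^-$, chosen independently of $a$. For each such $n$, the element $ana^{-1}$ stays bounded as $a$ ranges over $\exp\fa^+$. Therefore
$$\sigma(a,n\xi)=\sigma(ana^{-1},a\xi)+\sigma(a,\xi)-\sigma(n,\xi)=\sigma(a,\xi)+O(1).$$
Since $n$ changes $m$ by a bounded density, the integral of $e^{-\psi(\sigma(a,\cdot))}$ over $nU'$ is at most a constant times its integral over $U'$. This proves (2).
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Let $\theta$ be the set of roots satisfying (1) or (2) of the theorem, so that Proposition \ref{mass} applies. Fix a Lipschitz function $f:[0,1]\to[0,1]$ which is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$. For $0<\e\le\frac18$ and an integer $n\ge0$, put
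$$w_n(\ga)=e^{-\e\|\mu(\ga)-nu\|},\qquad\tau_\ga=f(q(\ga,\cdot))\,m,\qquad\nu_n=\sum_{\ga\in\Ga}w_n(\ga)\,\pi(\ga)\tau_\ga .$$
The mass of $\pi(\ga)\tau_\ga$ lies between $M_{3/4}(\ga)$ and $M_{1/2}(\ga)$. By Proposition \ref{mass}(1) and \eqref{dom}, the total mass $Z_n$ of $\nu_n$ is positive and finite.

\medskip
\noindent{\it Step 1: $\sum_ne^{\eta n}Z_n=\infty$ for every $\eta>0$.}
Choose an open cone $\mathcal C\ni u$ so narrow that
$$\e\big\|v-\|v\|u\big\|+\psi(v)\le(\psi(u)+\eta/2)\|v\|\quad\text{for all }v\in\mathcal C.$$
For each $\ga$ with $\mu(\ga)\in\mathcal C$, we keep only the term with $n=\lceil\|\mu(\ga)\|\rceil$. The lower bound in Proposition \ref{mass}(1) then gives
$$\sum_ne^{\eta n}Z_n\gg\sum_{\mu(\ga)\in\mathcal C}e^{-(\psi(u)-\eta/2)\|\mu(\ga)\|}.$$
The last series diverges, because $\tau_{\mathcal C}\ge\psi_\Ga(u)=\psi(u)$.

\medskip
\noindent{\it Step 2: choice of $n$.}
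Call $\ga$ \emph{singular} if $\gap(\ga)<\log(1/\e)$, and set
$$S_n=\sum_{\ga\text{ singular}}w_n(\ga)(1+\|\mu(\ga)\|)^De^{-\psi(\mu(\ga))}.$$
A singular $\ga$ satisfies $\alpha(\mu(\ga))<\log(1/\e)$ for some $\alpha\in\theta$. If $\Ga$ is $\alpha$-regular, only finitely many $\ga$ do so. Otherwise $\alpha(u)>0$, and
$$\|\alpha\|\,\|\mu(\ga)-nu\|\ge n\alpha(u)-\log(1/\e).$$
In both cases $n\ll_\e1+\|\mu(\ga)-nu\|$. We also have $\|\mu(\ga)\|\le n+\|\mu(\ga)-nu\|$. Thus there are $\kappa,C>0$, depending on $\e$, such that
$$\e\|\mu(\ga)-nu\|\ge\kappa(n+\|\mu(\ga)\|)-C$$
for all $n$ and all singular $\ga$. By \eqref{dom}, it follows that $S_n\ll_\e e^{-\kappa n}$. By Step 1 with $\eta=\kappa/2$, we can choose $n=n(\e)$ with
\begin{equation}\label{sing}
S_n\le\e Z_n.
\end{equation}

\medskip
\noindent{\it Step 3: almost invariance.}
Fix $h\in\Ga$, and assume that $C_h\e\le\frac14$, with $C_h$ as in Lemma \ref{slow}. In this step the implied constants may depend on $h$, but not on $\e$. Reindexing the sum for $\nu_n$ by $\ga\mapsto h\ga$, we get
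$$\pi(h)\nu_n-\nu_n=\pi(h)\sum_{\ga\in\Ga}\pi(\ga)\big(w_n(\ga)\tau_\ga-w_n(h\ga)\tau_{h\ga}\big).$$
Hence $\|\pi(h)\nu_n-\nu_n\|\ll\sum_\ga I(\ga)$, where
$$I(\ga)=\int_\F\big|w_n(\ga)f(q(\ga,\xi))-w_n(h\ga)f(q(h\ga,\xi))\big|\,e^{-\psi(\sigma(\ga,\xi))}\,dm(\xi).$$
By \eqref{lip}, we have $|w_n(h\ga)-w_n(\ga)|\ll\e\,w_n(\ga)$.

If $\ga$ is not singular, Lemma \ref{slow} gives $|q(h\ga,\xi)-q(\ga,\xi)|\le C_h\e\le\frac14$. So the first factor of the integrand is $\ll\e\,w_n(\ga)$, and it vanishes unless $q(\ga,\xi)\ge\frac14$. By Proposition \ref{mass}(2),
$$I(\ga)\ll\e\,w_n(\ga)M_{1/4}(\ga)\ll\e\,w_n(\ga)M_{3/4}(\ga).$$
These terms add up to $O(\e Z_n)$.

If $\ga$ is singular, we use $\sigma(h\ga,\xi)=\sigma(\ga,\xi)+O(1)$ and Proposition \ref{mass}(1) to get
$$I(\ga)\ll w_n(\ga)\big(M_{1/2}(\ga)+M_{1/2}(h\ga)\big)\ll w_n(\ga)(1+\|\mu(\ga)\|)^De^{-\psi(\mu(\ga))}.$$
These terms add up to $O(S_n)$, which is $O(\e Z_n)$ by \eqref{sing}. Altogether,
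$$\|\pi(h)\nu_n-\nu_n\|\ll\e Z_n.$$

\medskip
\noindent{\it Step 4: the limit.}
Let $\nu$ be a weak-$*$ limit of the probability measures $\nu_{n(\e)}/Z_{n(\e)}$ along a sequence $\e\to0$. By Step 3, $\pi(h)\nu=\nu$ for all $h\in\Ga$. Thus $\nu$ is $(\Ga,\psi)$-conformal.

It remains to locate its support. By \eqref{sing}, the singular elements contribute a proportion $O(\e)$ of the mass. Let $\ga=l_1\exp(\mu(\ga))l_2$ be non-singular. The measure $\pi(\ga)\tau_\ga$ is carried by points $\ga kP$ with $q(\ga,kP)\ge\frac12$. For such a point and $\alpha\in\theta$, \eqref{rankone} shows that the lines spanned by $R_\alpha(\ga k)v_\alpha$ and $R_\alpha(l_1)v_\alpha$ make an angle $O(\e)$. So the distance from $p(\ga kP)$ to $l_1P_\theta$ tends to $0$ with $\e$, uniformly. As $\gap(\ga)\ge\log(1/\e)$, the points $l_1P_\theta$ accumulate only on $\La_\theta$ as $\e\to0$. Hence $p_*\nu$ is supported on $\La_\theta$. \qed

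\subsection*{Forms above the growth indicator}
Edwards and Oh \cite{EO} obtained a conformal measure for every $\psi\ge\psi_\Ga$ under two assumptions: the limit cone of $\Ga$ lies in $\inte\fa^+\cup\{0\}$, and some flag is in general position with the whole limit set. The case $\theta=\Pi$ of the following theorem contains their result. We write $\mathrm i$ for the opposition involution. For $\theta=\emptyset$, the hypothesis on $\Ga$ is empty.

\begin{thm}\label{above}
Let $\Ga$ be a discrete subgroup which is $\alpha$-regular for all $\alpha\in\theta$. Suppose that some $x\in\F_\theta$ is in general position with every point of $\La_{\mathrm i\theta}$. Then every $\psi\ge\psi_\Ga$ with $\psi(\alpha^\vee)\le\rho(\alpha^\vee)$ for all $\alpha\in\Pi-\theta$ admits a $(\Ga,\psi)$-conformal measure on $\F$.
\end{thm}

\begin{proof}
Fix $\xi_0\in p^{-1}(x)$. We claim that $\inf_\ga q(\ga,\xi_0)>0$. If not, there are distinct $\ga_n\in K\exp(\fa^+)l_n$ with $l_n\to l$ in $K$ and $q(\ga_n,\xi_0)\to0$. By \eqref{qc}, $l\xi_0\notin\Omega$. This says that $x$ is not in general position with the point of $\La_{\mathrm i\theta}$ defined by the sequence $\ga_n^{-1}$, a contradiction.

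The functions $q(\ga,\cdot)$ are equicontinuous. Hence there are $t>0$ and an open set $V\ni\xi_0$ with $q\ge t$ on $\Ga\times V$. By Proposition \ref{mass}(1) and \eqref{dom}, the non-zero measure
$$\nu_\e=\sum_{\ga\in\Ga}e^{-\e\|\mu(\ga)\|}\pi(\ga)(m|_V)$$
is finite for each $\e>0$. By \eqref{lip}, it satisfies $e^{-\e\|\mu(h)\|}\nu_\e\le\pi(h)\nu_\e\le e^{\e\|\mu(h)\|}\nu_\e$ for $h\in\Ga$. So any weak-$*$ limit of $\nu_\e/\|\nu_\e\|$ as $\e\to0$ is conformal.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $G$, $\alpha$ and $c$ be as in the theorem. We will play ping-pong on a partial flag variety $\F_\theta$ with $\alpha\notin\theta$. The attracting and repelling points will lie on one $\SL_2(\br)$-orbit, which lets us prescribe the action on the fibers of $p$.

\subsection*{A circle of flags}

\begin{lem}\label{sl2}
There is a homomorphism $\iota:\SL_2(\br)\to G$ with $\iota(\SO(2))\subset K$ such that $H=d\iota(\operatorname{diag}(1,-1))$ is a non-zero element of $\fa^+$ with $\alpha(H)=0$.
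\end{lem}

\begin{proof}
Let $\vartheta$ be the Cartan involution. For each restricted root $\beta$, there is $E\in\mathfrak g_\beta$ such that $(E,\beta^\vee,-\vartheta E)$ is an $\mathfrak{sl}_2$-triple. In a simply laced system, the triples of two orthogonal roots commute, so their sum is again a triple. Each of these triples integrates to a homomorphism sending $\SO(2)$ into $K$. It therefore suffices to find a dominant form orthogonal to $\alpha$ which is a root or, in the simply laced case, a sum of two orthogonal roots.

If $\alpha$ is orthogonal to the highest root, we take the highest root. The remaining cases are listed below, in the notation of \cite{Bo}.
$$\begin{array}{c|c|l}
\text{type}&\alpha&\text{dominant form}\\ \hline
A_n\ (n\ge3)&\alpha_1,\alpha_n&(e_1-e_{n+1})+(e_2-e_n)\\
B_n\ (n\ge2)&\alpha_2&e_1\\
C_n,\,BC_n\ (n\ge2)&\alpha_1&e_1+e_2\\
D_n\ (n\ge4)&\alpha_2&(e_1+e_2)+(e_1-e_2)\\
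E_6&\alpha_2&\omega_1+\omega_6\\
E_7&\alpha_1&\omega_6\\
E_8&\alpha_8&\omega_1\\
F_4&\alpha_1&\omega_4\\
G_2&\alpha_2&\omega_1
\end{array}$$
In type $E$, the form is the sum of the highest root and the highest root of the subsystem orthogonal to it. In types $F_4$ and $G_2$, it is the highest short root.
\end{proof}

From now on, $\theta=\{\beta\in\Pi:\beta(H)>0\}$. Then $\theta\neq\emptyset$, $\alpha\notin\theta$, and $L_\theta$ is the centralizer of $H$. Put $a_T=\exp(TH)$, and let $w\in K$ be the image under $\iota$ of the rotation by $\pi/2$. Since $w^{-1}a_Tw=a_{-T}$, the element $w$ normalizes $L_\theta$ and $K_\theta$.

\begin{lem}\label{limit}
For each $\ell\in L_\theta$, there is a continuous function $F_\ell:\Omega\to\fa$ such that
$$p(a_T\ell\xi)\to eP_\theta\quad\text{and}\quad\sigma(a_T\ell,\xi)-TH\to F_\ell(\xi)\qquad(T\to+\infty),$$
uniformly on compact subsets of $\Omega$. Moreover, if $r\in\SO(2)$ has non-zero diagonal entries, then $\iota(r)Y\subset\Omega$ and
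$$F_\ell(\iota(r)y)\in\sigma(\ell,y)+\br H\quad\text{for all }y\in Y.$$
\end{lem}

\begin{proof}
As $a_T$ commutes with $K_\theta$, it fixes each $y\in Y$, and $\sigma(a_T,y)=TH$. Let $\xi=ny$ with $n\in N_\theta^-$ and $y\in Y$. The elements $n_T=a_T\ell n\ell^{-1}a_{-T}$ tend to $e$, locally uniformly in $n$. We have $a_T\ell\xi=n_T\ell y$, and the cocycle relation gives
$$\sigma(a_T\ell,ny)=\sigma(n_T,\ell y)+TH+\sigma(\ell,y)-\sigma(n,y).$$
This proves the first claim, with $F_\ell(ny)=\sigma(\ell,y)-\sigma(n,y)$.

For the second claim, the Bruhat decomposition of $r$ gives $\iota(r)=nza_tn'$ with $n\in N_\theta^-$, $z\in\iota(\{\pm I\})$, $t\in\br$ and $n'\in N_\theta$. The element $z\in K$ acts trivially on the Lie algebra of $L_\theta$, which is the zero weight space of $H$. So $z$ lies in $P$ and commutes with the identity component of $K_\theta$. Also, $K_\theta$ normalizes $N_\theta$. It follows that both $z$ and $n'$ fix $Y$ pointwise, with zero cocycle. Hence $\iota(r)y=ny$, and $0=\sigma(\iota(r),y)=\sigma(n,y)+tH$. Thus $F_\ell(\iota(r)y)=\sigma(\ell,y)+tH$.
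\end{proof}

\subsection*{The Levi parts of the generators}
Define
$$\e=\tfrac12(c-\rho(\alpha^\vee))>0,\qquad\chi=\rho_\theta+\e\alpha,\qquad\varphi=\langle H,\cdot\rangle .$$
The forms $\rho_\theta$ and $\chi$ vanish on $H$, and $\chi\ge\rho_\theta\ge0$ on $\fa^+$. Since $G$ is simple, $\varphi>0$ on $\fa^+-\{0\}$.

\begin{lem}\label{levi}
There are $d\ge2$, $Q>1$ and $\ell_1,\dots,\ell_d\in L_\theta$, with $\ell_1=\ell_2=e$, having the following property. Let $J=\{\pm1,\dots,\pm d\}$, and $\ell_{-i}=w^{-1}\ell_i^{-1}w$ for $i>0$. Then for all $j\in J$ and $y\in Y$,
$$\sum_{i\in J-\{-j\}}e^{-\rho_\theta(\sigma(\ell_i,y))}<Q/2\quad\text{and}\quad\sum_{i\in J-\{-j\}}e^{-\chi(\sigma(\ell_i,y))}>2Q.$$
\end{lem}

\begin{proof}
The reflection in $\alpha$ belongs to the Weyl group of $L_\theta$. So $\Phi_\chi=\Phi_{\rho_\theta-\e\alpha}$ by Theorem \ref{hc}(1). By \eqref{qc}, we have $\sigma(\exp v,y)=v+O(1)$ for all $v\in\fa^+$ and all $y$ in a fixed neighborhood of $eP$. Hence
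$$\Phi_\chi(\exp v)\gg e^{-\rho_\theta(v)+\e\alpha(v)}\quad\text{for }v\in\fa^+.$$
Let $v$ tend to infinity along a ray in $\inte\fa^+$ and compare with Theorem \ref{hc}(3). We find $b\in A$ with $\Phi_\chi(b)>20\,\Xi$, where $\Xi:=\Phi_{\rho_\theta}(b)$.

Choose a sequence $(\ell_i)_{i\ge3}$ in $K_\theta bK_\theta$ which equidistributes to the image of the Haar measure of $K_\theta\times K_\theta$. Then $(\ell_{-i})_{i\ge3}$ equidistributes in the same way in $K_\theta b'K_\theta$, where $b'=w^{-1}b^{-1}w$. By equicontinuity, for each $\lambda\in\fa^*$,
$$\frac1d\sum_{i\in J}e^{-\lambda(\sigma(\ell_i,y))}\to\Phi_\lambda(b)+\Phi_\lambda(b')\qquad(d\to\infty),$$
uniformly in $y\in Y$. Omitting one term does not change the limit. For $\lambda=\rho_\theta$, the limit is $2\Xi$ by Theorem \ref{hc}(2). For $\lambda=\chi$, it exceeds $20\,\Xi$. So we may take $d$ large and $Q=5d\,\Xi$.
\end{proof}

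\subsection*{The generators}
We keep $d$ and $J$ from Lemma \ref{levi}. For $(g_1,\dots,g_d)\in G^d$, we write $g_{-i}=g_i^{-1}$.

\begin{prop}\label{gen}
There are pairwise disjoint closed balls $B_j\subset\F_\theta$ $(j\in J)$, a number $s>0$ with $s\varphi(\beta^\vee)\le\rho(\beta^\vee)$ for all $\beta\in\theta$, and a non-empty open set of tuples $(g_1,\dots,g_d)\in G^d$, such that the following hold for all $j\in J$ and $\xi\in V_j:=p^{-1}(B_j)$:
\begin{enumerate}
\item[(a)] $g_iB_j\subset\inte B_i$ for $i\ne-j$;
\item[(b)] $\varphi(\sigma(g_i,\xi))>0$ and $\beta(\sigma(g_i,\xi))>1$ for $i\ne-j$ and $\beta\in\theta$;
\item[(c)] $\sum_{i\ne-j}e^{-(\rho_\theta+s\varphi)(\sigma(g_i,\xi))}<1/2$;
\item[(d)] $\sum_{i\ne-j}e^{-(\chi+s\varphi)(\sigma(g_i,\xi))}>2$;
\item[(e)] $\chi(\sigma(g_i,\xi))<1/2$ if $i,j\in\{1,2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets $V_j$ are compact, so the conditions are open and it suffices to find one tuple. For $1\le i\le d$, let $r_i$ be the rotation by $i\pi/(2d)$, and let $r_{-i}$ be the rotation by $i\pi/(2d)+\pi/2$. Put $k_i=\iota(r_i)$ for $i\in J$, so that $k_{-i}=k_iw$ for $i>0$.

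The stabilizer of $eP_\theta$ in $\SL_2(\br)$ is the upper triangular subgroup. So the $2d$ points $x_j=k_jP_\theta$ are distinct. For $i\ne-j$, the rotation $r_i^{-1}r_j$ has non-zero diagonal entries. Define
$$g_i=k_i\,a_T\ell_i\,k_i^{-1}\qquad(i\in J).$$
By the definition of $k_{-i}$ and $\ell_{-i}$, we have $g_{-i}=g_i^{-1}$.

Let $F_i(\xi)=F_{\ell_i}(k_i^{-1}\xi)$. By Lemma \ref{limit}, as $T\to+\infty$,
\begin{equation}\label{conv}
p(g_i\xi)\to x_i\quad\text{and}\quad\sigma(g_i,\xi)-TH\to F_i(\xi)
\end{equation}
uniformly on compact subsets of $k_i\Omega$. For $i\ne-j$, the same lemma shows that $p^{-1}(x_j)=k_jY$ lies in $k_i\Omega$, and that $F_i(k_jy)\in\sigma(\ell_i,y)+\br H$.

Recall that $\rho_\theta(H)=\chi(H)=0$ and $\ell_1=\ell_2=e$. By Lemma \ref{levi} and continuity, we can choose disjoint closed balls $B_j$ centered at $x_j$, so small that $V_j\subset k_i\Omega$ for $i\ne-j$ and that on $V_j$,
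$$\sum_{i\ne-j}e^{-\rho_\theta(F_i)}<Q/2,\qquad\sum_{i\ne-j}e^{-\chi(F_i)}>2Q,\qquad\chi(F_i)<\tfrac12\ \text{ if }i,j\in\{1,2\}.$$
Now set $s=\log Q/(T\varphi(H))$. As $T\to+\infty$, we have $s\to0$, and \eqref{conv} gives $e^{-s\varphi(\sigma(g_i,\xi))}\to1/Q$ uniformly on $V_j$ for $i\ne-j$. Together with \eqref{conv}, this yields all the assertions for $T$ large.
\end{proof}

\subsection*{End of the proof}
The pairs generating a Zariski dense subgroup contain a non-empty Zariski open subset of $G\times G$ \cite[Thm.~4.1]{BGGT}. So the open set in Proposition \ref{gen} contains tuples generating Zariski dense subgroups. Fix any such tuple, and let $\Ga=\langle g_1,\dots,g_d\rangle$.

We will use the following consequence of (a). Let $\ga=g_{i_1}\cdots g_{i_n}$ be a reduced word with $i_n\ne-j$, and let $\xi\in V_j$. Then
\begin{equation}\label{word}
\sigma(\ga,\xi)=\sum_{k=1}^n\sigma(g_{i_k},\xi_k),
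\end{equation}
where $\xi_n=\xi$, and $\xi_k=g_{i_{k+1}}\cdots g_{i_n}\xi\in V_{i_{k+1}}$ for $k<n$.

\medskip
\noindent{\it The group is Anosov.}
Apply Lemma \ref{generic} to the sets $V_j$. By \eqref{word} and (b), there is $C>0$ such that $\beta(\mu(\ga))\ge n-C$ for all $\beta\in\theta$ and all reduced words $\ga$ of length $n$. No non-trivial word can represent the identity, since its powers have unbounded length. Hence $\Ga$ is free on the $g_i$, discrete, and $P_\theta$-Anosov.

\medskip
\noindent{\it The tangent form.}
Let $\xi\in V_j$. By \eqref{word} and (c), the sum of $e^{-(\rho_\theta+s\varphi)(\sigma(\ga,\xi))}$ over the reduced words of length $n$ with $i_n\ne-j$ is at most $2^{-n}$. We integrate over $V_j$, apply Lemma \ref{generic}, and sum over $j$ and $n$. This gives
$$\sum_{\ga\in\Ga}e^{-(\rho_\theta+s\varphi)(\mu(\ga))}<\infty.$$
By \eqref{dom}, we conclude that $\chi+s\varphi\ge\rho_\theta+s\varphi\ge\psi_\Ga$ on $\fa^+$.

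Next consider the $2^n$ positive words $\ga$ of length $n$ in $g_1,g_2$. By \eqref{word}, (e) and Lemma \ref{generic}, they satisfy $\chi(\mu(\ga))\le n/2+O(1)$. They also satisfy $\|\mu(\ga)\|\ll n$. Since $\log2>\frac12$, \eqref{dom} shows that $\chi\not\ge\psi_\Ga$.

The set $\{t\in\br:\chi+t\varphi\ge\psi_\Ga\}$ is therefore a closed half-line $[t_0,\infty)$ with $0<t_0\le s$. Define
$$\psi=\chi+t_0\varphi .$$
This form is tangent to $\psi_\Ga$. Otherwise the lower semicontinuous function $\psi-\psi_\Ga$ would have a positive minimum on the unit vectors of $\fa^+$, and we could decrease $t_0$. As $t_0>0$, the form $\psi$ is positive on $\fa^+-\{0\}$. It then follows from \eqref{dom} and tangency that $\delta_\psi=1$. This proves (1).

For $\beta\in\Pi-\theta$, we have $\varphi(\beta^\vee)=0$, so $\psi(\beta^\vee)=\rho(\beta^\vee)+\e\alpha(\beta^\vee)$. This equals $c$ if $\beta=\alpha$, and is at most $\rho(\beta^\vee)$ otherwise. For $\beta\in\theta$, we have $\chi(\beta^\vee)\le0$, because $\chi$ is a non-negative combination of simple roots other than $\beta$. So $\psi(\beta^\vee)\le s\varphi(\beta^\vee)\le\rho(\beta^\vee)$. This proves (2).

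\medskip
\noindent{\it There is no conformal measure.}
Suppose that $\nu$ is $(\Ga,\psi)$-conformal, and let $V=\bigcup_jV_j$. By (a), the sets $g_iV_j$ with $i\ne-j$ are pairwise disjoint subsets of $V$. By (b) and $t_0\le s$, inequality (d) also holds with $\psi$ in place of $\chi+s\varphi$. Hence
$$\nu(V)\ge\sum_{j}\sum_{i\ne-j}\nu(g_iV_j)=\sum_j\int_{V_j}\sum_{i\ne-j}e^{-\psi(\sigma(g_i,\xi))}\,d\nu(\xi)\ge2\nu(V).$$
So $\nu(V)=0$, and by \eqref{conf}, $\nu(\Ga V)=0$.

To reach a contradiction, we show that $\Ga V=\F$. Write $g_1^n=l_n\exp(\mu(g_1^n))l_n'$ with $l_n,l_n'\in K$, and pass to a subsequence along which $l_n\to l$ and $l_n'\to l'$. Since $\gap(g_1^n)\to\infty$, we have $p(g_1^n\xi)\to x:=lP_\theta$ for every $\xi$ in the Zariski open dense set $U=l'^{-1}\Omega$. As $U$ meets $V_1$, property (a) gives $x\in B_1$, and hence $g_1x\in\inte B_1$. So each $\xi\in U$ satisfies $g_1^{n+1}\xi\in V_1$ for some $n$. By Zariski density, every $\Ga$-orbit in $\F$ meets $U$. Thus $\Ga V=\F$, which contradicts $\nu(\F)=1$. This proves (3). \qed

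\end{document}
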